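\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Palindromes, free fermions and zero modes]
{Palindromes, free fermions and the number of zero modes of two quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schecter and Iadecola, and Turner, Michailidis, Abanin, Serbyn and Papi\'c, found an exponentially large lower bound for the number of zero modes of spin chains with a chiral symmetry and a mirror symmetry. Computations on short chains suggest that the bound is exact. We prove this, for open chains of every length, in two cases: the uniform mixed-field chain with a three-spin interaction, for generic values of its three parameters, and the PXP chain of any spin, for generic mirror-symmetric couplings. The PXP chain with all couplings equal is not covered.
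\end{abstract}

\maketitle

\section{Background and the zero modes of the PXP chain}
\label{sec:1}

\noindent
In 2018, Turner, Michailidis, Abanin, Serbyn and Papi\'c~\cite{T1,T2} and Schecter and Iadecola~\cite{SI} observed that some nonintegrable spin chains have an exponentially degenerate level at energy zero. Write $\nu(H)=\dim\ker H$ for the number of zero modes of $H$. Their explanation is the following index bound.

\begin{thm}\textup{(Schecter and Iadecola; Turner et al.)}
\label{thm:1}
Let $H$ be a self-adjoint operator on a finite-dimensional Hilbert space. Let $C,R$ be commuting unitary involutions with $CH=-HC$ and $RH=HR$. Then $H$ has at least $\frac12|\tr C\pm\tr CR|$ independent zero modes on which $R=\pm1$. In particular,
\begin{equation}
\nu(H)\ge\max\bigl(|\tr C|,|\tr CR|\bigr).
\label{eq:index}
\end{equation}
\end{thm}

\noindent
Indeed, inside either eigenspace of $R$ the operator $H$ exchanges the two eigenspaces of $C$, and their dimensions differ by the stated amount.

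\medskip
\noindent
This argument gives no upper bound, and it leaves open whether there are further zero modes. For the PXP chain, Buijsman~\cite{B} obtained lower bounds in the separate symmetry sectors. He found them to be attained at the lengths accessible to exact diagonalization, and expected this to persist. We know of no earlier proof of equality, valid for all lengths, for either of the two families treated here.

\medskip
\noindent
We say that a property holds for \emph{generic} $p\in\mathbb R^m$ if it holds outside the zero set of some nonzero polynomial. A minor that is nonzero at one point is nonzero generically. Hence, if $H(p)$ depends polynomially on $p$, then
\begin{equation}
\nu(H(p))=\min_{p'}\nu(H(p'))\qquad\text{for generic }p.
\label{eq:generic}
\end{equation}
We also need a standard form of first-order perturbation theory.

\begin{lem}
\label{lem:1}
Let $A,B$ be self-adjoint, let $\Pi$ be the orthogonal projection onto $\ker A$, and let $B_0=\Pi B|_{\ker A}$ be the compression of $B$. Then $\nu(tA+B)\le\nu(B_0)$ for all but finitely many real $t$.
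\end{lem}

\begin{proof}
For $t\ne0$, multiply $tA+B$ on the left by the invertible operator $\Pi+t^{-1}(1-\Pi)$. The result is $A+\Pi B+t^{-1}(1-\Pi)B$. The ranges of $A$ and $\Pi$ are orthogonal, so $\ker(A+\Pi B)=\ker B_0$. Now apply \eqref{eq:generic} with $p=t^{-1}$.
\end{proof}

\noindent
By a \emph{Jacobi matrix} we mean a real symmetric tridiagonal matrix with zero diagonal and nonzero entries next to the diagonal. An eigenvector of such a matrix $J$ is determined by its first coordinate, which is therefore nonzero. The spectrum is simple and symmetric about $0$. Consequently, if $J$ has order $m$, then
\begin{equation}
\nu(J)=\begin{cases}1,&m\text{ odd},\\0,&m\text{ even},\end{cases}
\qquad\quad
\nu(J\otimes1+1\otimes J)=m.
\label{eq:jacobi}
\end{equation}

\noindent
We now define the PXP chain. Fix $d\ge1$, and let $e_0,\dots,e_d$ be the standard basis of $\mathbb C^{d+1}$. The state space is spanned by the vectors $e_{f_1}\otimes\cdots\otimes e_{f_L}$ with
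\begin{equation}
f_jf_{j+1}=0,\qquad 1\le j<L.
\label{eq:blockade}
\end{equation}
Fix Jacobi matrices $J_1,\dots,J_L$ of order $d+1$ with $J_j=J_{L+1-j}$. Let $T_j$ act as $J_j$ at site $j$ if $f_{j-1}=f_{j+1}=0$, and as zero otherwise. Here $f_0=f_{L+1}=0$. Note that $T_i$ and $T_j$ commute when $|i-j|\ge2$. The Hamiltonian is
\begin{equation}
H^{\mathrm{PXP}}_L=\sum_{j=1}^L\Omega_jT_j,
\qquad \Omega_j=\Omega_{L+1-j}\in\mathbb R.
\label{eq:pxp}
\end{equation}
When all $\Omega_j$ are equal and every $J_j$ is the spin matrix $S^x$, this is the model of~\cite{T1} for $d=1$, and its extension to spin $d/2$ by Ho, Choi, Pichler and Lukin~\cite{HCPL}.

\medskip
\noindent
Theorem~\ref{thm:1} applies with $C=(-1)^{f_1+\cdots+f_L}$ and with $R$ the reversal of the chain. The number $\tau_L=\tr CR$ is a signed count of palindromes. Let $N_\ell$ be the number of sequences of length $\ell$ that satisfy \eqref{eq:blockade}, so that
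\begin{equation}
N_\ell=N_{\ell-1}+dN_{\ell-2}\quad(\ell\ge0),
\qquad N_{-1}=1,\quad N_{-2}=0.
\label{eq:N}
\end{equation}
We cut each palindrome at its centre. If the length is even, the two middle entries vanish and the sign is $+1$. If the length is $2\ell+1$, the middle entry $0$ contributes $N_\ell$, and each middle entry $f\ge1$ contributes $(-1)^fN_{\ell-1}$. Thus
\begin{equation}
\tau_{2\ell}=N_{\ell-1},\qquad
\tau_{2\ell+1}=
\begin{cases}N_\ell,&d\text{ even},\\ dN_{\ell-2},&d\text{ odd}.\end{cases}
\label{eq:tau}
\end{equation}

\begin{thm}
\label{thm:2}
For all $d\ge1$, all $L\ge0$, every choice of the matrices $J_j$ as above, and generic $(\Omega_1,\dots,\Omega_{\lceil L/2\rceil})$,
\begin{equation}
\nu(H_L^{\mathrm{PXP}})=\tau_L.
\end{equation}
For $d=1$ this is the Fibonacci number $F_{L/2+1}$ if $L$ is even, and $F_{(L-1)/2}$ if $L$ is odd, where $F_0=0$ and $F_1=1$.
\end{thm}

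\noindent
We eliminate the outer sites by making their couplings large, in the manner of the strong-coupling decimation of Ma, Dasgupta and Hu~\cite{MDH}. The two ends are removed together.

\begin{proof}
Let $z_L$ be the maximum, over all choices of the $J_j$, of the generic number of zero modes. By Theorem~\ref{thm:1} it is enough to prove $z_L\le\tau_L$. For $L\ge3$ we use Lemma~\ref{lem:1} with
\begin{equation}
t=\Omega_1,\qquad A=T_1+T_L,\qquad B=\sum_{j=2}^{L-1}\Omega_jT_j.
\end{equation}
For each eigenvalue $\theta$ of $J_1$, let $v_\theta$ be a real unit eigenvector.

\medskip
\noindent
{\it First step}. We treat $L\le3$. The empty chain has one state, so $z_0=1=\tau_0$. For $L=1,2$ and $\Omega_1\ne0$, the Hamiltonian is, in a suitably ordered basis, a Jacobi matrix of order $d+1$ or $2d+1$, respectively. Hence $z_L=\tau_L$ by \eqref{eq:jacobi}.

For $L=3$, the kernel of $A$ is the sum of two spaces. The first, $U$, is spanned by the $d+1$ vectors $v_\theta\otimes e_0\otimes v_{-\theta}$. The second is spanned by the vectors $e_0\otimes e_f\otimes e_0$ with $1\le f\le d$. The projection $w$ of $e_0\otimes e_0\otimes e_0$ onto $U$ is nonzero, and $T_2$ annihilates the $d$-dimensional orthogonal complement of $w$ in $U$. On the span of $w$ and the second space, the compression of $T_2$ is a Jacobi matrix of order $d+1$. Therefore $z_3\le d+1$ for even $d$, and $z_3\le d$ for odd $d$. In both cases $z_3\le\tau_3$.

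\medskip
\noindent
{\it Second step}. Let $L\ge4$. We have
\begin{equation}
\ker A=\bigoplus_\theta K_\theta,\qquad
K_\theta=\ker(T_1-\theta)\cap\ker(T_L+\theta).
\end{equation}
Every $T_j$ with $2\le j\le L-1$ commutes with at least one of $T_1$ and $T_L$. Hence the compression $B_0$ preserves each $K_\theta$.

Suppose that $\theta$ is a nonzero eigenvalue of $J_1$. Then $K_\theta$ consists of the vectors
\begin{equation}
v_\theta\otimes e_0\otimes\psi\otimes e_0\otimes v_{-\theta},
\end{equation}
where $\psi$ is any state of the chain on the sites $3,\dots,L-2$. The operators $T_2$ and $T_{L-1}$ change $f_2$ and $f_{L-1}$, so their compressions to $K_\theta$ vanish. Thus $B_0$ acts on $K_\theta$ as a chain \eqref{eq:pxp} of length $L-4$. There are $d$ such values of $\theta$ if $d$ is even, and $d+1$ if $d$ is odd.

\medskip
\noindent
{\it Third step}. It remains to examine $K_0$.

Let $d$ be even. Put $\phi_0=v_0$, and $\phi_f=e_0$ for $f\ge1$. The vectors
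\begin{equation}
\phi_{f_2}\otimes e_{f_2}\otimes\cdots\otimes e_{f_{L-1}}\otimes\phi_{f_{L-1}},
\end{equation}
with $(f_2,\dots,f_{L-1})$ subject to \eqref{eq:blockade}, form an orthonormal basis of $K_0$. In this basis $B_0$ is a chain of length $L-2$. The only change in its matrices is that the $(0,1)$ and $(1,0)$ entries of $J_2=J_{L-1}$ are multiplied by $\langle e_0,v_0\rangle\ne0$. Choose the inner couplings generic both for this chain and for the chain of the second step, and then choose $\Omega_1$ by Lemma~\ref{lem:1}. With \eqref{eq:generic} this gives
\begin{equation}
z_L\le z_{L-2}+dz_{L-4},\qquad d\text{ even}.
\label{eq:receven}
\end{equation}

Let $d$ be odd. Now $J_1$ is invertible, so $K_0$ is spanned by the basis vectors with $f_2\ge1$ and $f_{L-1}\ge1$. For $L=4$ there are none. For $L\ge5$ they satisfy $f_1=f_3=f_{L-2}=f_L=0$. Let $J'$ be the Jacobi matrix of order $d$ obtained by deleting row and column $0$ of $J_2$. On $K_0$ we have
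\begin{equation}
B_0=\Omega_2(J'\otimes1+1\otimes J')\otimes1+1\otimes1\otimes H',
\end{equation}
where $H'$ is the chain on the sites $4,\dots,L-3$, which is empty for $L=5,6$. By Lemma~\ref{lem:1} and \eqref{eq:jacobi}, this operator has at most $d\,\nu(H')$ zero modes for all but finitely many $\Omega_2$. Choose first the couplings of the sites $3,\dots,L-2$, generic both for $H'$ and for the chain of the second step. Then choose $\Omega_2$, and finally $\Omega_1$. With the conventions $z_{-2}=0$ and $z_{-1}=1$ we obtain
\begin{equation}
z_L\le(d+1)z_{L-4}+dz_{L-6},\qquad d\text{ odd}.
\label{eq:recodd}
\end{equation}

Iterating \eqref{eq:N} gives $N_\ell=(d+1)N_{\ell-2}+dN_{\ell-3}$ for $\ell\ge1$. Put $\tau_{-2}=0$ and $\tau_{-1}=1$. By \eqref{eq:tau}, the numbers $\tau_L$ then satisfy \eqref{eq:receven} or \eqref{eq:recodd} with equality for all $L\ge4$. The theorem follows by induction.
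\end{proof}

\noindent
This proof uses a number of independent couplings that grows with $L$. Our second chain has only three parameters, which are the same at every site. Let $X_j,Y_j,Z_j$ be the Pauli matrices at site $j$ of $(\mathbb C^2)^{\otimes L}$. We consider the mixed-field chain with a three-spin interaction, of the kind studied in~\cite{SI},
\begin{equation}
H_L(h,g,\Delta)=h\sum_{j=1}^LX_j+g\sum_{j=1}^LZ_j
+\Delta\sum_{j=2}^{L-1}Z_{j-1}X_jZ_{j+1}.
\label{eq:model}
\end{equation}
We shall show that generically it has exactly $2^{L/2}$ zero modes for even $L$, and none for odd $L$. Some parameters must be excluded: for even $L$, $\Delta=0$ and a nonzero field, there are $\binom{L}{L/2}$ zero modes.

\medskip
\noindent
Section~\ref{sec:2} recalls the free-fermion solution of \eqref{eq:model} at $g=0$. Section~\ref{sec:3} proves that the one-particle energies are linearly independent as functions of the field. The zero modes are counted in Section~\ref{sec:4}, and Section~\ref{sec:5} lists the cases that remain open.

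\section{Majorana operators and the free-fermion spectrum}
\label{sec:2}

\noindent
The material of this section is classical; see Lieb, Schultz and Mattis~\cite{LSM}, Pfeuty~\cite{P} and Suzuki~\cite{Su}. The $2L$ operators
\begin{equation}
a_j=X_1\cdots X_{j-1}Z_j,\qquad b_j=X_1\cdots X_{j-1}Y_j
\end{equation}
are self-adjoint, square to $1$, and anticommute in pairs. They satisfy
\begin{equation}
X_j=ia_jb_j,\qquad Z_{j-1}X_jZ_{j+1}=ib_{j-1}a_{j+1}.
\label{eq:JW}
\end{equation}

\begin{thm}\textup{(Lieb, Schultz and Mattis)}
\label{thm:3}
Let $M$ be a real $L\times L$ matrix with singular values $\sigma_1,\dots,\sigma_L$. The eigenvalues of $i\sum_{j,k}M_{jk}a_jb_k$, counted with multiplicity, are the $2^L$ numbers $\pm\sigma_1\pm\cdots\pm\sigma_L$.
\end{thm}

\noindent
To see this, apply orthogonal transformations to the $a_j$ and to the $b_k$ so that the operator becomes $\sum_k\sigma_k\,ia'_kb'_k$. The involutions $ia'_kb'_k$ commute. Conjugation by $a'_k$ changes the sign of the $k$th one only, so every joint eigenspace has dimension one.

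\medskip
\noindent
Now let $L=2n$. By \eqref{eq:JW},
\begin{equation}
H_{2n}(t,0,-1)=it\sum_{k=1}^{2n}a_kb_k+i\sum_{k=1}^{2n-2}a_{k+2}b_k.
\end{equation}
Odd and even indices do not interact. Hence $M$ is the direct sum of two copies of the $n\times n$ matrix $M_n(t)$ that has $t$ on the diagonal, $1$ just below it, and $0$ elsewhere. Let $\varepsilon_1(t),\dots,\varepsilon_n(t)$ be the singular values of $M_n(t)$. By Theorem~\ref{thm:3}, the eigenvalues of $H_{2n}(t,0,-1)$ are
\begin{equation}
\sum_{k=1}^n(s_k+s'_k)\,\varepsilon_k(t),\qquad s,s'\in\{-1,1\}^n.
\label{eq:spectrum}
\end{equation}

\noindent
To find the $\varepsilon_k$, note that $M_n^TM_n$ is tridiagonal. Its diagonal is $(t^2+1,\dots,t^2+1,t^2)$, and the entries next to the diagonal equal $t$. For $z\ne0,\pm1$ put $\xi_j=z^j-z^{-j}$. Then $(\xi_1,\dots,\xi_n)$ is an eigenvector with eigenvalue
\begin{equation}
\varepsilon^2=(t+z)(t+z^{-1})
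\label{eq:energy}
\end{equation}
provided that $\xi_n+t\xi_{n+1}=0$. With $u=1/t$ and $1+u/z\ne0$, this condition reads
\begin{equation}
z^{2n+2}=\frac{1+uz}{1+u/z}.
\label{eq:quant}
\end{equation}

\section{Lagrange inversion and the one-particle energies}
\label{sec:3}

\noindent
The $2^n$ choices with $s'=-s$ make \eqref{eq:spectrum} vanish. To exclude all other choices we must rule out linear relations among the $\varepsilon_k$. Keating, Linden and Wells~\cite{KLW} used a free-fermion point in a similar way to prove generic simplicity of the spectrum for rings of prime length, where one can appeal to the arithmetic of roots of unity. We use instead the dependence on $t$, which works at every length.

\begin{lem}
\label{lem:2}
Let $n\ge1$. For large $t$, the singular values of $M_n(t)$ can be labelled so that the functions $\varepsilon_k(t)/t$, $1\le k\le n$, are convergent power series in $u=1/t$. These $n$ series are linearly independent over $\mathbb C$.
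\end{lem}

\begin{proof}
Put $\gamma=1/(2n+2)$. By the implicit function theorem, the equation
\begin{equation}
w=\Bigl(\frac{1+xw}{1+y/w}\Bigr)^{\gamma}
\label{eq:w}
\end{equation}
has a unique solution $w(x,y)$ that is holomorphic near $(0,0)$ and has $w(0,0)=1$. All powers are principal. Uniqueness gives $w(y,x)=1/w(x,y)$. Therefore
\begin{equation}
E(x,y)=\bigl((1+xw)(1+y/w)\bigr)^{1/2}=\sum_{i,j\ge0}E_{ij}x^iy^j
\end{equation}
is symmetric in $x$ and $y$. Its expansion begins $1+\frac12(x+y)$.

For $1\le k\le n$ let
\begin{equation}
\zeta_k=e^{i\pi k/(n+1)},\qquad
\alpha_k=\zeta_k+\zeta_k^{-1}=2\cos\frac{\pi k}{n+1}.
\end{equation}
The $\alpha_k$ are distinct. For small $u>0$, the number $z=\zeta_k\,w(u\zeta_k,u/\zeta_k)$ differs from $0,\pm1$ and solves \eqref{eq:quant}. By \eqref{eq:energy}, the square of
\begin{equation}
\varepsilon_k(t)=tE(u\zeta_k,u/\zeta_k)=t+\tfrac12\alpha_k+O(u)
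\label{eq:eps}
\end{equation}
is an eigenvalue of $M_n^TM_n$. For large $t$ these $n$ numbers are distinct and have positive real part. Hence they are exactly the singular values.

The coefficient of $u^r$ in $E(u\zeta,u/\zeta)$ is $\sum_{i+j=r}E_{ij}\zeta^{i-j}$. Since $E_{ij}=E_{ji}$, it equals $p_r(\zeta+\zeta^{-1})$, where $p_r$ is a polynomial of degree at most $r$ whose coefficient in degree $r$ is $E_{r0}$. Thus
\begin{equation}
\frac{\varepsilon_k(t)}{t}=\sum_{r\ge0}p_r(\alpha_k)\,u^r.
\label{eq:series}
\end{equation}

To compute $E_{r0}$, set $y=0$ and $v=xw$. Then \eqref{eq:w} becomes $v=x(1+v)^\gamma$, and $E(x,0)=(1+v)^{1/2}$. The Lagrange inversion formula states that if $v=x\varphi(v)$ with $\varphi(0)\ne0$, then
\[
[x^r]\,G(v)=\frac1r\,[v^{r-1}]\,G'(v)\varphi(v)^r,\qquad r\ge1,
\]
for every power series $G$; see \cite[Section~5.4]{St}. It gives
\begin{equation}
E_{r0}=\frac1{2r}\binom{\gamma r-\frac12}{r-1},\qquad r\ge1.
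\end{equation}
For $1\le r\le n$ we have $-\frac12<\gamma r-\frac12<0$, so this binomial coefficient is nonzero. Also $p_0=1$. Hence $p_0,\dots,p_{n-1}$ have degrees exactly $0,\dots,n-1$, and
\begin{equation}
\det\bigl(p_{r-1}(\alpha_k)\bigr)_{r,k=1}^n
=\prod_{r=0}^{n-1}E_{r0}\prod_{j<k}(\alpha_k-\alpha_j)\ne0.
\end{equation}
The series \eqref{eq:series} are therefore linearly independent, already modulo $u^n$.
\end{proof}

\begin{rem}
The two terms displayed in \eqref{eq:eps} would not suffice. For $n=4$, both cancel in $\varepsilon_1-\varepsilon_2-\varepsilon_3+\varepsilon_4$.
\end{rem}

\section{The zero modes of the three-spin chain}
\label{sec:4}

\noindent
Let $R$ be the reversal of $(\mathbb C^2)^{\otimes L}$. Let $C$ be either $Y_1\cdots Y_L$ or $Z_1\cdots Z_L$. The chain \eqref{eq:model} commutes with $R$ and anticommutes with the first of these. The following theorem allows any further interactions with the same symmetries.

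\begin{thm}
\label{thm:4}
Let $L\ge1$. Let $\mathcal H$ be a real vector space of self-adjoint operators on $(\mathbb C^2)^{\otimes L}$ that commute with $R$ and anticommute with $C$. Suppose that $\mathcal H$ contains $\sum_{j=1}^LX_j$ and $\sum_{j=2}^{L-1}Z_{j-1}X_jZ_{j+1}$. Then for generic $H\in\mathcal H$,
\begin{equation}
\nu(H)=\begin{cases}2^{L/2},&L\text{ even},\\0,&L\text{ odd}.\end{cases}
\label{eq:main}
\end{equation}
In particular, \eqref{eq:main} holds for $H_L(h,g,\Delta)$ with generic $(h,g,\Delta)$. It holds for all $L$ simultaneously if $\Delta\ne0$ and either
\begin{enumerate}
\item[(i)] $h/\Delta$ and $g/\Delta$ are algebraically independent over $\mathbb Q$, or
\item[(ii)] $g=0$ and $h/\Delta$ is transcendental.
\end{enumerate}
\end{thm}

\begin{proof}
{\it First step}. Write $C=c^{\otimes L}$, where $c$ is a Pauli matrix. The trace of $CR$ factors over the orbits of the reflection. A pair of mirror sites contributes $\tr c^2=2$, and a central site contributes $\tr c=0$. By Theorem~\ref{thm:1}, the right side of \eqref{eq:main} is a lower bound for every $H\in\mathcal H$.

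\medskip
\noindent
{\it Second step}. We exhibit one element of $\mathcal H$ that attains this bound. If $L$ is odd, take $H_L(1,0,0)$, whose eigenvalues are odd integers.

Let $L=2n$. By Lemma~\ref{lem:2}, for each nonzero $(m_1,\dots,m_n)\in\{-2,0,2\}^n$ the function $t^{-1}\sum_km_k\varepsilon_k(t)$ is a nonzero convergent power series in $1/t$. It therefore has no zeros for large $t$. There are finitely many such vectors. Hence, for all sufficiently large $t$, the eigenvalue \eqref{eq:spectrum} vanishes only when $s'=-s$, and
\begin{equation}
\nu\bigl(H_{2n}(t,0,-1)\bigr)=2^n.
\end{equation}

\medskip
\noindent
{\it Third step}. The generic statement now follows from \eqref{eq:generic}. For the last assertion, note that the entries of $H_L(h,g,\Delta)$ are linear forms in $h,g,\Delta$ with integer coefficients. Choose a nonzero minor of the largest possible order at the point found in the second step. It is a homogeneous polynomial $D_L\in\mathbb Z[h,g,\Delta]$, and \eqref{eq:main} holds wherever $D_L\ne0$. That point has $g=0$, so neither $D_L(x,0,1)$ nor $D_L(x,y,1)$ is the zero polynomial. Under (i) or (ii) it follows that $D_L(h,g,\Delta)\ne0$ for every $L$.
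\end{proof}

\noindent
In Theorems~\ref{thm:2} and~\ref{thm:4} we have $\nu(H)=\tr CR$. This forces $\tr CR\ge|\tr C|$, and it forces equality in both sector bounds of Theorem~\ref{thm:1}. So the numbers of reflection-even and reflection-odd zero modes are exactly
\begin{equation}
\tfrac12(\tr CR+\tr C)\qquad\text{and}\qquad\tfrac12(\tr CR-\tr C).
\end{equation}
For the chain \eqref{eq:model} of even length, each equals $2^{L/2-1}$.

\section{Further questions}
\label{sec:5}

\noindent
We have not proved the equality expected in~\cite{B} for the PXP chain with all couplings equal. Theorem~\ref{thm:2} shows that any additional zero modes of that chain would be removed by an arbitrarily small generic mirror-symmetric change of the couplings. The point $\Omega_1=\cdots=\Omega_L$ could still lie in the exceptional set.

For $d=1$ the proof says a little more, because $J'=0$ and no condition on $\Omega_2$ is needed. If $L\ge6$ and the uniform chains of lengths $L-4$ and $L-6$ attain the bound, then so does the chain with couplings $(t,1,\dots,1,t)$, for all but finitely many $t$. What is missing for an induction is that $t=1$ is never one of the exceptions.

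\medskip
\noindent
Both theorems concern open chains. On a ring the one-particle energies of \eqref{eq:model} at $g=0$ are equal for opposite momenta, so the analogue of Lemma~\ref{lem:2} fails. A count for rings would have to use the interaction $g\ne0$ to lift the resulting degeneracies.

\end{document}
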